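\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\def\P{{\bf P}}
\def\E{{\bf E}}
\def\R{{\bf R}}
\def\cB{{\cal B}}
\def\e{{\rm e}}
\def\ep{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On Gaussian bounds for the signed likelihood root}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The normal approximation based on the signed root of the Cram\'er transform is shown to obey
exact inequalities for a large class of infinitely divisible laws. Suppose that the L\'evy density
of $X$ is completely monotone on each half-line and decays at the exponential rates $1/a$ on the
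left and $1/c$ on the right. Then the approximating tail lies everywhere between the tails of
$X-aZ^2/2$ and $X+cZ^2/2$, where $Z$ is an independent standard normal variable. Neither
correction can be reduced. The result applies to first hitting times of linear diffusions and to
all quadratic polynomials in Gaussian variables. We use it to answer a question of Harremo\"es,
who asked for such an inequality for each of the twelve types of natural exponential families
whose variance function is a polynomial of degree at most three.
\end{abstract}

\section{Introduction and preliminaries}
\label{sec1}

{\bf 1.1}\hskip2mm Let $X$ be a random variable which is integrable or non-negative. Its cumulant
function, its Cram\'er transform and its {\sl signed root} are
$$
K(t):=\log\E\,\e^{tX},\qquad I(x):=\sup_{t\in\R}\,(tx-K(t)),\qquad
r(x):=\sgn(x-\E X)\sqrt{2I(x)},
$$
where infinite values are allowed. A subscript indicates the variable when needed. In statistical
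terms, $r(x)$ is the signed square root of the likelihood ratio statistic for testing the law of
$X$ within its natural exponential family. We let $Z$ denote a standard normal variable and put
$\Psi(z):=\P(Z>z)$.

The approximation of $\P(X>x)$ by $\Psi(r(x))$ is the leading term of the saddlepoint expansions,
see Daniels \cite{daniels}, Lugannani and Rice \cite{lr} and Barndorff-Nielsen \cite{bn}. These
expansions are asymptotic. We are concerned with the non-asymptotic inequality
\begin{equation}
\label{dom}
\P(X>x)\leq\Psi(r(x))
\end{equation}
and with bounds in the opposite direction. For $x>\E X$ the right hand side of (\ref{dom}) is
less than $\e^{-I(x)}/\sqrt{4\pi I(x)}$. Thus (\ref{dom}) improves the Chernoff bound, and it is
an equality for normal laws.

Our main result is that
\begin{equation}
\label{main}
\P\Big(X-\frac a2Z^2>x\Big)\ \leq\ \Psi(r(x))\ \leq\ \P\Big(X+\frac c2Z^2\geq x\Big),\qquad x\in\R,
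\end{equation}
for every $X$ in the class $\cB(a,c)$ defined below, with $Z$ independent of $X$. In Section
\ref{sec2} tail probabilities are written as averages of an angle along the path of steepest
descent. Section \ref{sec3} contains the proof of (\ref{main}) and of its optimality. Hitting
times and quadratic forms are treated in Section \ref{sec4}, and the exponential families with
cubic variance function in Section \ref{sec5}.

There are several reasons for studying these inequalities.
\begin{itemize}
\item Inequality (\ref{dom}) is known for a short list of explicit laws, with $x$ an integer in
the discrete cases. Alfers and Dinges \cite{ad} obtained bounds of this kind, with shifted
parameters, for beta and gamma laws. The Poisson law was treated by Harremo\"es and Tusn\'ady
\cite{ht}, the binomial law by Zubkov and Serov \cite{zs}, and the negative binomial, gamma and
inverse Gaussian laws by Harremo\"es \cite{h14}, \cite{h16}. In the discussion which closes
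\cite{h14} Harremo\"es points out that the exponential families on his list have polynomial
variance functions of degree at most three. He raises the problem of finding and proving a sharp
inequality for every such family. There are twelve types, see Morris \cite{morris} and Letac and
Mora \cite{lm}. To our knowledge six of them have remained open, and Theorem \ref{cubic} settles
these.
\item The proofs just quoted depend on explicit densities. Beyond such cases, the closest result
we know is due to Belomestny, M\'enard, Naumov, Tiapkin and Valko \cite{bmntv}. It concerns
Dirichlet weighted sums, that is, the sign of a linear combination of gamma variables. Their
bounds add one unit to an extreme shape parameter, carry factors $1\pm\ep$, and require the
extreme shape parameters to be at least of order $\ep^{-2}$. The device of adding a gamma
variable comes from \cite{ad} and \cite{bmntv}. In (\ref{main}) there is no error factor and no
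condition on the size of the parameters.
\item Gamma and inverse Gaussian laws appear in \cite{h14} as waiting times. It is natural to ask
whether (\ref{dom}) holds for the hitting times of an arbitrary linear diffusion, for which
densities are rarely available. Theorem \ref{hit} shows that it does.
\end{itemize}

\noindent
{\bf 1.2}\hskip2mm We collect here the notation and the standard facts used later. A gamma
variable with shape $\alpha$ and scale 1 is denoted by $G_\alpha$, and is always independent of
the other variables present. In particular, $G_{1/2}$ has the law of $Z^2/2$.
\begin{description}
\item{(i)} For $a,c\in[0,\infty)$ we write $X\in\cB(a,c)$ if
\begin{equation}
\label{K}
K(t)=bt+\int_{[-a,c]}\frac{t^2}{1-yt}\,M(dy),\qquad -1/a<t<1/c,
\end{equation}
where $b\in\R$, $M$ is a finite measure, and $1/0=\infty$. Every pair $(b,M)$ occurs. The
corresponding law is infinitely divisible, with mean $b$, variance $2M(\R)$, a Gaussian part of
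variance $2M(\{0\})$, and the L\'evy density
$$
\ell(u)=\int_{\{y:\,uy>0\}}|y|^{-3}\,\e^{-u/y}\,M(dy).
$$
By Bernstein's theorem, $\cB(a,c)$ consists of the infinitely divisible laws for which
$\e^{u/c}\ell(u)$ and $\e^{u/a}\ell(-u)$ are completely monotone on $(0,\infty)$. Here a vanishing
parameter means that there are no jumps of that sign. The class is closed under convolution, and
$X\in\cB(a,c)$ if and only if $-X\in\cB(c,a)$.

We call $a$ and $c$ {\sl minimal} if $[-a,c]$ is the smallest interval containing 0 and the
support of $M$. In this case $K=\infty$ outside $[-1/a,1/c]$ (see Sato \cite{sato} Theorem 25.17),
and the supremum defining $I$ may be restricted to the open interval. We also use (\ref{K}) to
define $K(t)$ for non-real $t$.
\item{(ii)} Since
\begin{equation}
\label{gam}
-\log(1-\eta t)-\eta t=\int_0^\eta\frac{t^2}{1-yt}\,y\,dy,
\end{equation}
the variable $\eta G_\alpha$ belongs to $\cB(a,c)$ whenever $\eta\in[-a,c]$. Its measure $M$ has
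the density $\alpha|y|$ between 0 and $\eta$. The inverse Gaussian laws, and more generally the
exponentially tilted positive stable laws, belong to $\cB(0,c)$ for a suitable $c$.
\item{(iii)} A non-negative variable belongs to {\sl Bondesson's class} if
\begin{equation}
\label{bo}
K(t)=b_0\,t+\int_{(0,\infty)}\frac t{z-t}\,n(dz),\qquad t\leq0,
\end{equation}
where $b_0\geq0$ and $\int(1+z)^{-1}n(dz)<\infty$. This is the smallest class which contains the
mixtures of exponential laws and is closed under convolution and weak limits, see Bondesson
\cite{bondesson} and Schilling, Song and Vondra\v cek \cite{ssv} Chapter 9. Let $\lambda>0$. Then
$K$ is finite on $(0,\lambda)$ if and only if $n$ is carried by $[\lambda,\infty)$. In this case
the substitution $y=1/z$ shows that the variable is in $\cB(0,1/\lambda)$.
\item{(iv)} By polar coordinates in the plane, $Z$ has the law of $\sqrt{2G_1}\cos U$ with $U$
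uniform on $(0,\pi)$. Hence, for $u\geq0$,
\begin{equation}
\label{craig}
\Psi(\sqrt{2u})=\frac1\pi\int_u^\infty\arccos\sqrt{u/v}\ \e^{-v}\,dv,
\end{equation}
which is a form of Craig's formula \cite{craig}. As $\cos^2U\leq1/2$ with probability $1/2$, we
also have (cf. Chiani, Dardari and Simon \cite{cds})
\begin{equation}
\label{chiani}
\P(G_{1/2}>u)\leq\tfrac12\,\e^{-u}+\tfrac12\,\e^{-2u}.
\end{equation}
\end{description}

\section{The path of steepest descent}
\label{sec2}

Let $M_0$ be the sum of the Dirac measure at 0 and the Lebesgue measure on $[-a,c]$. In this
section $X\in\cB(a,c)$, and we assume that
\begin{equation}
\label{reg}
b<0\qquad{\rm and}\qquad M\geq\ep M_0\quad\hbox{for some }\ep>0.
\end{equation}
Then $K$ is strictly convex, $K'(0)<0$, and $K'(t)\to\infty$ as $t\uparrow1/c$. Consequently $K$
attains its minimum at a point $s\in(0,1/c)$, and
$$
I_0:=I(0)=-K(s)>0.
$$

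\subsection{Construction of the path}

The curve constructed next is, after a rotation, the spine of a Rogers function in the sense of
Kwa\'snicki \cite{kwasnicki}, where a factorization of the type (\ref{fact}) below can also be
found. Under (\ref{reg}) the proofs are short, and we include them. Let
$S:=\{t:\pi/3\leq\arg t\leq2\pi/3\}$.

\begin{proposition}
\label{path}
There is a continuously differentiable curve $\{t_v:v>I_0\}$ in the open upper half-plane such
that $K(t_v)=-v$, $\ t_v\to s$ as $v\downarrow I_0$, and $|t_v|\uparrow\infty$ as $v\uparrow\infty$.
Moreover, $t_v\in S$ for large $v$, and
\begin{equation}
\label{decay}
\re K(t)\leq-\ep|t|^2/4\qquad\hbox{for all sufficiently large }t\in S.
\end{equation}
\end{proposition}

\begin{proof}
For $\im t>0$ put $\rho=|t|$ and $\xi=\re t\in(-\rho,\rho)$. By (\ref{K}),
\begin{equation}
\label{J}
J(\rho,\xi):=\frac{\im K(t)}{\im t}=b+\int\frac{2\xi-y\rho^2}{1-2y\xi+y^2\rho^2}\,M(dy).
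\end{equation}
The derivative of the integrand with respect to $\xi$ is $2(1-2y\xi+y^2\rho^2)^{-2}$, so that
$\partial J/\partial\xi>0$.

Fix $\rho>s$ and use monotone convergence. As $\xi\uparrow\rho$, the function $J$ tends to
$K'(\rho)>0$ if $\rho<1/c$. If $\rho\geq1/c$ it tends to $+\infty$, because $(1-y\rho)^{-2}$ is
not $M_0$-integrable near $y=1/\rho$. In the same way, as $\xi\downarrow-\rho$, it tends to
$K'(-\rho)<0$ or to $-\infty$. Hence $K$ is real at exactly one point $t(\rho)$ of the upper
half-circle of radius $\rho$, and $t(\rho)$ is smooth by the implicit function theorem. For every
$\xi\in(-s,s)$ we have $J(s,\xi)<K'(s)=0$, and so $\re t(\rho)>\xi$ when $\rho$ is close to $s$.
Thus $t(\rho)\to s$ as $\rho\downarrow s$.

In $S$ we have $|1-yt|\geq\sqrt3/2$. By dominated convergence, $K(t)/t^2\to M(\{0\})\geq\ep$ as
$t\to\infty$ in $S$. This gives (\ref{decay}). It also shows that, for large $\rho$, $\im K$ has
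opposite signs on the two boundary rays of $S$, and hence $t(\rho)\in S$.

Finally, $K'(t(\rho))\neq0$ because $\partial J/\partial\xi>0$, and $t'(\rho)\neq0$ because
$|t(\rho)|=\rho$. So the real function $v(\rho):=-K(t(\rho))$ has a non-vanishing derivative. Its
limits at $s$ and at $\infty$ are $I_0$ and $\infty$. It is therefore increasing and can be taken
as the parameter.
\end{proof}

\begin{proposition}
\label{factor}
For $v>I_0$ and $t=t_v$ the measure
$$
\nu_v(dy):=\frac{|t|^2}{v\,|1-yt|^2}\,M(dy)
$$
is a probability measure, and for $-1/a<u<1/c$
\begin{equation}
\label{fact}
1+\frac{K(u)}v=\Big|1-\frac ut\Big|^2\int\frac{\nu_v(dy)}{1-yu}.
\end{equation}
\end{proposition}

\begin{proof}
For fixed $y$ the expression
$$
\frac{u^2}{1-yu}-\frac{(u-t)(u-\bar t)}{|1-yt|^2\,(1-yu)}
$$
is an affine function of $u$ with real coefficients. Indeed, for $y\neq0$ the poles at $u=1/y$
cancel, and for $y=0$ the quadratic terms cancel. After integration it follows that
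$$
K(u)+v-(u-t)(u-\bar t)\int\frac{M(dy)}{|1-yt|^2\,(1-yu)}
$$
is also affine in $u$ with real coefficients. It vanishes at the non-real point $u=t$, and hence
identically. This is (\ref{fact}), and the choice $u=0$ gives the total mass of $\nu_v$.
\end{proof}

\subsection{Tail probabilities as averages of angles}

For $y\in[-a,c]$ define, with the principal branch of the square root,
$$
\omega_y(t):=\frac t{(1+\sqrt{1-yt}\,)^2}\qquad{\rm and}\qquad
\widetilde\omega(t):=\frac t{1+at/2}.
$$
Both functions are positive at $s$, and $\widetilde\omega$ maps the upper half-plane into itself.
Differentiation gives, for $-1/a<\re t<1/c$,
\begin{equation}
\label{logder}
\frac{t\,\omega_y'(t)}{\omega_y(t)}=\frac1{\sqrt{1-yt}}=\E\,\e^{tyG_{1/2}},\qquad
\frac{t\,\widetilde\omega'(t)}{\widetilde\omega(t)}=\frac1{1+at/2}=\E\,\e^{-taG_1/2}.
\end{equation}

\begin{proposition}
\label{angle}
Let $\im t>0$. Then $\theta:=\arg\omega_y(t)$ belongs to $(0,\pi)$ and satisfies
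\begin{equation}
\label{cos}
1-y|t|\cos\theta=|1-yt|.
\end{equation}
Moreover, for all real $u$,
\begin{equation}
\label{square}
\Big|1-\frac ut\Big|^2=(1-yu)\sin^2\theta+\Big(\cos\theta-\frac u{|t|}\Big)^2.
\end{equation}
\end{proposition}

\begin{proof}
If $y=0$ then $\theta=\arg t$, and the claims are immediate. Let $y\neq0$ and $q=\sqrt{1-yt}$.
Then
$$
y\,\omega_y(t)=\frac{1-q}{1+q}=\frac{1-|q|^2-2i\im q}{|1+q|^2},\qquad
|\omega_y(t)|=\frac{|t|}{|1+q|^2}.
$$
Since $\im q$ has the sign of $-y$, we get $\im\omega_y(t)>0$. The real part gives (\ref{cos}).
Squaring (\ref{cos}) yields $2\re t=2|t|\cos\theta+y|t|^2\sin^2\theta$. This says that the
coefficients of $u$ on the two sides of (\ref{square}) agree. So do the constant terms and the
coefficients of $u^2$.
\end{proof}

\begin{proposition}
\label{tail}
Let $(W,\omega)$ be either $(yG_{1/2},\,\omega_y)$ with $y\in[-a,c]$, or
$(-aG_1/2,\,\widetilde\omega)$. Put $\theta(v):=\arg\omega(t_v)\in(0,\pi)$. Then $\theta$ is
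continuous, $\theta(I_0+)=0$, and
\begin{equation}
\label{tailf}
\P(X+W>0)=\frac1\pi\int_{I_0}^\infty\theta(v)\,\e^{-v}\,dv.
\end{equation}
\end{proposition}

\begin{proof}
The first two claims follow from Proposition \ref{path}. Since $X$ has a Gaussian part, the
inversion integral along $\re t=s$ converges absolutely. By (\ref{logder}) and conjugate symmetry,
$$
\P(X+W>0)=\frac1{2\pi i}\int_{s-i\infty}^{s+i\infty}\E\,\e^{t(X+W)}\,\frac{dt}t
=\frac1\pi\,\im\int_s^{s+i\infty}\e^{K(t)}\,\frac{\omega'(t)}{\omega(t)}\,dt.
$$
The last integrand is analytic in the union of the upper half-plane and a small disc around $s$.
Let $F$ be its primitive with $F(s)=0$. By (\ref{decay}), the integrals over large circular arcs
in $S$ tend to 0. Hence $F$ has the same limit at infinity along the vertical half-line and along
the curve $t_v$. On the curve we have $d\im F(t_v)=\e^{-v}\,d\theta(v)$, and an integration by
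parts gives (\ref{tailf}).
\end{proof}

\section{The Gaussian bounds}
\label{sec3}

\subsection{The main inequality}

In view of (\ref{craig}) and (\ref{tailf}), it remains to compare two angles.

\begin{thm}
\label{thmain}
Let $X\in\cB(a,c)$.
\hfill\break
{\bf a.} For all $x\in\R$,
$$
\P(X-aG_{1/2}>x)\ \leq\ \Psi(r(x))\ \leq\ \P(X+cG_{1/2}\geq x).
$$
In particular, (\ref{dom}) holds for all $x$ if $a=0$.
\hfill\break
{\bf b.} For $x\geq\E X$ we also have $\P(X-aG_1/2>x)\leq\Psi(r(x))$.
\hfill\break
{\bf c.} If $M(A)\geq M(-A)$ for all Borel sets $A\subset(0,\infty)$, then (\ref{dom}) holds for
$x\geq\E X$.
\end{thm}

\begin{proof}
Enlarging $a$ or $c$ only weakens the assertions, so we take them to be minimal.

Assume first that $M\geq\ep M_0$ and $x>\E X$. Replacing $X$ by $X-x$ we may suppose that $x=0$
and that (\ref{reg}) holds. Put
$$
\theta^*(v):=\arccos\sqrt{I_0/v}\in(0,\pi/2),\qquad v>I_0.
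$$
Then $\sin^2\theta^*(v)=1+K(s)/v$, and $s$ minimizes $K$. Writing $t=t_v$, we get from
(\ref{fact})
\begin{equation}
\label{key}
\sin^2\theta^*(v)\leq\Big|1-\frac ut\Big|^2\int\frac{\nu_v(dy)}{1-yu},\qquad 0<u<1/c,
\end{equation}
with equality for $u=s$.

For the right hand inequality in a, let $\theta(v)=\arg\omega_c(t)$. We claim that
$\theta(v)\geq\theta^*(v)$. This is clear if $\theta(v)\geq\pi/2$. Otherwise choose
$u=|t|\cos\theta(v)>0$. By (\ref{cos}) we have $1-cu>0$, so that (\ref{key}) applies. Together
with (\ref{square}) it gives
$$
\sin^2\theta^*(v)\leq\frac{|1-u/t|^2}{1-cu}=\sin^2\theta(v).
$$
This proves the claim, and the inequality follows from (\ref{craig}) and (\ref{tailf}).

For the three upper bounds it is enough to prove that
\begin{equation}
\label{sin}
\sin^2\theta(v)\leq\sin^2\theta^*(v),\qquad v>I_0,
\end{equation}
for the appropriate angle $\theta$ of Proposition \ref{tail}. Indeed, $\theta$ then never takes
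the value $\pi/2$. As it is continuous and starts from 0, it stays below $\pi/2$. Hence
$\theta\leq\theta^*$, and we conclude again by (\ref{craig}) and (\ref{tailf}).

The case of equality in (\ref{key}) shows that
\begin{equation}
\label{low}
\sin^2\theta^*(v)\geq\frac{|1-s/t|^2}{1+as}.
\end{equation}
For the left hand inequality in a, take $\theta(v)=\arg\omega_{-a}(t)$. Then (\ref{sin}) follows
from (\ref{low}) and (\ref{square}).

For b, take $\theta(v)=\arg\widetilde\omega(t)=-\arg(1/t+a/2)$. Considering the distance from the
point $1+as/2$ to the line through 0 and $1/t+a/2$, we obtain
$$
\Big|1-\frac st\Big|=\Big|1+\frac{as}2-s\Big(\frac1t+\frac a2\Big)\Big|
\geq\Big(1+\frac{as}2\Big)\sin\theta(v)\geq\sqrt{1+as}\ \sin\theta(v).
$$
Thus (\ref{sin}) follows from (\ref{low}).

For c, take $\theta(v)=\arg\omega_0(t)=\arg t$. By (\ref{J}) and the assumption on $M$ we have
$J(\rho,0)\leq b<0$, and so $\re t>0$. Therefore $|1-yt|\leq|1+yt|$ for $y>0$, which implies that
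$\int y\,\nu_v(dy)\geq0$. Since $1/(1-ys)\geq1+ys$, the case of equality in (\ref{key}) gives
$$
\sin^2\theta^*(v)\geq|1-s/t|^2\geq\sin^2\theta(v).
$$

Still assuming that $M\geq\ep M_0$, all quantities in the theorem are continuous in $x$. So the
three assertions extend to $x=\E X$. For $x<\E X$ we apply a to $-X\in\cB(c,a)$ at the point $-x$
and pass to the complementary events.

In the general case let $X_\ep$ correspond to the pair $(b,M+\ep M_0)$. The assumption in c is
preserved, because it forces $a\leq c$. As $\ep\downarrow0$, the variables $X_\ep$ converge in law
to $X$, and their cumulant functions decrease to $K$ on $(-1/a,1/c)$. Interchanging two suprema
and using the minimality of $a$ and $c$, we see that their Cram\'er transforms increase to $I$.
The means do not change, and so the signed roots converge to $r$ in $[-\infty,\infty]$. The
probabilities to be bounded from above concern open half-lines, and the one to be bounded from
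below concerns a closed half-line. Hence all the inequalities pass to the limit.
\end{proof}

\begin{corollary}
\label{cor}
{\bf 1.} If $X\in\cB(a,c)$ then
$$
\int_{-\infty}^\infty\big|\P(X>x)-\Psi(r(x))\big|\,dx\leq\frac{a+c}2.
$$
{\bf 2.} If $X\in\cB(0,c)$ has the variance $\sigma^2>0$ then
$$
\P\Big(X>\E X+\sigma z+\frac c2z^2\Big)\leq\Psi(z),\qquad z\geq0.
$$
\end{corollary}

\begin{proof}
Both $\P(X>x)$ and $\Psi(r(x))$ lie between the outer terms of (\ref{main}), and the difference
of these terms has the integral $(a+c)/2$. For the second claim, note that
$K(t)\leq bt+\sigma^2t^2/(2(1-ct))$ for $0\leq t<1/c$. The choice $t=z/(\sigma+cz)$ gives
$I(b+\sigma z+cz^2/2)\geq z^2/2$.
\end{proof}

\subsection{Optimality of the corrections}

By symmetry it suffices to consider the right hand side of (\ref{main}).

\begin{proposition}
\label{opt}
Let $c>0$ and let $W\geq0$ be a random variable. Suppose that $\Psi(r_X(x))\leq\P(X+W\geq x)$ for
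all $x$ and all $X\in\cB(0,c)$ independent of $W$. Then $\E W\geq c/2$. In particular, if $W$ is
stochastically dominated by $cG_{1/2}$, then it has the law of $cG_{1/2}$.
\end{proposition}

\begin{proof}
Let $X$ be the sum of a Poisson number, with mean $\lambda$, of independent exponential variables
with mean $c$. Then $K(t)=\lambda ct/(1-ct)$, and $r(x)=\sqrt{2x/c}-\sqrt{2\lambda}$ for $x>0$.
Integrating the assumed inequality over $x>0$ gives
$$
\frac c2\,\E\big(Z+\sqrt{2\lambda}\,\big)_+^2\leq\lambda c+\E W.
$$
As $\lambda\to\infty$ the left hand side equals $\lambda c+c/2+o(1)$.
\end{proof}

\begin{remark}
In this example $X+cG_{1/2}$ has the law of $c(Z+\sqrt{2\lambda})^2/2$. For $x>0$ the right hand
side of (\ref{main}) therefore exceeds $\Psi(r(x))$ only by $\Psi(r(x)+2\sqrt{2\lambda})$. The
same example shows that the constant $1/2$ in the first part of Corollary \ref{cor} cannot be
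lowered.
\end{remark}

\subsection{Mixed Poisson laws}

Allowing negative jumps in Theorem \ref{thmain} also gives access to lattice laws.

\begin{proposition}
\label{mixed}
Let $\Lambda\in\cB(0,c)$ be non-negative, and let $N$ be conditionally Poisson with mean
$\Lambda$. Let $N'$ be independent of $N$ and conditionally Poisson with mean $cG_{1/2}$. Then,
for $k=0,1,2,\dots$,
$$
\P(N>k)\leq\Psi\big(r_N(k+\tfrac12)\big)\qquad{\rm and}\qquad
\Psi\big(r_N(k+1)\big)\leq\P(N+N'>k).
$$
In particular, $N$ satisfies (\ref{dom}) at all non-negative integers.
\end{proposition}

\begin{proof}
For $x>0$ the variable $X=\Lambda-G_x$ is in $\cB(1,c)$. For $t>-1$ its cumulant function is
$K_N(\log(1+t))-x\log(1+t)$, and its mean is $\E N-x$. Hence $r_X(0)=r_N(x)$. Now
$$
\P(N>k)=\P(\Lambda-G_{k+1/2}-G_{1/2}>0),\qquad
\P(N+N'>k)=\P(\Lambda-G_{k+1}+cG_{1/2}\geq0),
$$
and Theorem \ref{thmain} a applies. The last claim holds because $r_N$ is non-decreasing.
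\end{proof}

\section{On hitting times and quadratic forms}
\label{sec4}

\subsection{Hitting times}

The following variables belong to Bondesson's class.
\begin{description}
\item{(a)} The first hitting time of a point by a regular linear diffusion started from another
point, conditioned to be finite. See Kent \cite{kent}.
\item{(b)} The inverse local time, at a fixed level, of a recurrent linear diffusion at its
starting point. Its L\'evy density is completely monotone by Krein's spectral representation, see
Knight \cite{knight} and \cite{ssv} Chapter 15.
\item{(c)} The passage time between two vertices for an irreducible nearest neighbour Markov chain
in continuous time on a finite tree. This time is the sum of independent passage times over the
edges of the connecting path. The passage time from $i$ to its neighbour $j$ has the density
$t\mapsto q_{ij}\,\hat p(t;i,i)$, where $q_{ij}$ is the jump rate and $\hat p$ is the transition
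function of the chain killed at $j$. The chain is reversible, so by the spectral theorem this
density is a mixture of exponential densities.
\end{description}

\begin{thm}
\label{hit}
Let $H$ belong to Bondesson's class, for instance as in (a), (b) or (c). Then
$\P(H>x)\leq\Psi(r(x))$ for all $x$. If $\lambda>0$ and $\E\,\e^{tH}<\infty$ for all $t<\lambda$,
then also
$$
\Psi(r(x))\leq\P\big(H+\lambda^{-1}G_{1/2}\geq x\big).
$$
\end{thm}

\begin{proof}
Under the moment condition $H\in\cB(0,1/\lambda)$, and Theorem \ref{thmain} applies. Suppose then
that $K(t)=\infty$ for all $t>0$. Let $H_\lambda$ be obtained by restricting $n$ in (\ref{bo}) to
$[\lambda,\infty)$, and let $r_\lambda$ be its signed root. As $\lambda\downarrow0$, the variables
$H_\lambda$ converge in law to $H$, their means increase to $\E H$, and their cumulant functions
decrease to $K$ on $(-\infty,0]$. For $x<\E H$ it follows that $r_\lambda(x)\to r(x)$. For
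$x\geq\E H$ we have $r_\lambda(x)\geq0=r(x)$. In both cases the inequality for $H_\lambda$ passes
to the limit.
\end{proof}

\begin{remark}
{\bf 1.} Under the moment condition, the choice $x=\E H$ gives
$$
\P(H>\E H)\leq\frac12\leq\P\big(H+\lambda^{-1}G_{1/2}\geq\E H\big).
$$
In case (c) the distribution function of $H$ is the step response of a tree of resistors and
capacitors, and $\E H$ is the Elmore delay \cite{elmore}. The left hand inequality says that the
Elmore delay bounds the 50\% delay from above. This was stated by Gupta, Tutuianu and Pileggi
\cite{gtp}, who argued through unimodality and skewness. Neither property is used here.
\hfill\break
{\bf 2.} There is another route to the first assertion of Theorem \ref{hit}. A sum of independent
mixtures of exponential variables can be realized as a convex function of a Gaussian vector. By
Ehrhard's inequality \cite{ehrhard} it has the law of $g(Z)$ with $g$ convex and non-decreasing,
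and one may then compare $g$ with its tangents. At $x=\E H$ this is Kwapie\'n's argument
\cite{kwapien}. It does not give the right hand side of (\ref{main}), nor the case $a>0$, on which
our results for lattice laws depend.
\end{remark}

\subsection{Gaussian quadratic forms}

Up to an additive constant, every non-constant polynomial of degree at most two in finitely many
jointly Gaussian variables can be written as
$$
Q=\sum_{j=1}^n\Big(\frac{y_j}2Z_j^2+\beta_jZ_j\Big)
$$
with independent standard normal $Z_j$. Its cumulant function is
\begin{equation}
\label{KQ}
K(t)=\sum_{j=1}^n\Big(-\frac12\log(1-y_jt)+\frac{\beta_j^2\,t^2}{2(1-y_jt)}\Big).
\end{equation}
Here the corrections in (\ref{main}) can be absorbed into the variable, so that the tail of $Q$
itself is bounded from both sides. Let $c=\max(0,y_1,\dots,y_n)$ and $a=\max(0,-y_1,\dots,-y_n)$.
Let $K_+$ be obtained by deleting from (\ref{KQ}) one term $-\frac12\log(1-ct)$, and $K_-$ by
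deleting one term $-\frac12\log(1+at)$. Nothing is deleted when the parameter in question is zero.

\begin{corollary}
The functions $K_\pm$ are cumulant functions, and their signed roots $r_\pm$ satisfy
$$
\Psi(r_+(x))\leq\P(Q>x)\leq\Psi(r_-(x)),\qquad x\in\R.
$$
\end{corollary}

\begin{proof}
By (\ref{K}) and (\ref{gam}), $K_\pm$ are the cumulant functions of variables $X_\pm\in\cB(a,c)$.
Both $X_++cG_{1/2}$ and $X_--aG_{1/2}$ have the law of $Q$, which has no atoms. Now apply Theorem
\ref{thmain} a.
\end{proof}

For a positive semidefinite matrix $A$ and a standard normal vector ${\bf Z}$, the second part of
Corollary \ref{cor} reads
$$
\P\Big(\langle A{\bf Z},{\bf Z}\rangle>{\rm tr}\,A+z\sqrt{2\,{\rm tr}\,A^2}+z^2\|A\|\Big)
\leq\Psi(z),\qquad z\geq0.
$$
This is the inequality of Laurent and Massart \cite{laurent} with $\Psi(z)$ in place of
$\e^{-z^2/2}$.

\section{Case study: cubic exponential families}
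\label{sec5}

\subsection{The twelve families}

A natural exponential family is determined by its variance function $V$, which expresses the
variance in terms of the mean $m$. By \cite{morris} and \cite{lm}, if $V$ is a polynomial of
degree at most three, then the family is an affine image of one of the following. Here $p>0$ and
$\beta>0$, and $p$ is an integer in the binomial case.
$$
\begin{array}{ll|ll}
\hbox{normal}&p&\hbox{inverse Gaussian}&m^3/p^2\\
\hbox{Poisson}&m&\hbox{strict arcsine}&m(1+m^2/p^2)\\
\hbox{binomial}&m(1-m/p)&\hbox{Abel}&m(1+\beta m/p)^2\\
\hbox{neg. binomial}&m(1+m/p)&\hbox{Tak\'acs}&m(1+\beta m/p)(1+(1+\beta)m/p)\\
\hbox{gamma}&m^2/p&\hbox{Ressel}&(m^2/p)(1+\beta m/p)\\
\hbox{hyperbolic}&p+m^2/p&\hbox{large arcsine}&m\big((1+\beta m/p)^2+m^2/p^2\big)
\end{array}
$$
The normal and hyperbolic laws have the support $\R$. The gamma, inverse Gaussian and Ressel laws
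have the support $[0,\infty)$. The others live on the non-negative integers. The members of the
hyperbolic family are given by
\begin{equation}
\label{hyp}
K(t)=-p\log\frac{\sin(\varphi+t)}{\sin\varphi},\qquad-\varphi<t<\pi-\varphi,
\end{equation}
where $0<\varphi<\pi$. Their mean is $m=-p\cot\varphi$.

\begin{thm}
\label{cubic}
{\bf a.} Let the law of $X$ belong to a family in the table other than the hyperbolic one. Then
$$
\P(X>x)\leq\Psi(r(x))\qquad\hbox{for every $x$ in the support of $X$.}
$$
{\bf b.} Let $X$ have the hyperbolic law (\ref{hyp}). Then, for all $x$,
$$
\P\Big(X-\frac{G_{1/2}}\varphi>x\Big)\leq\Psi(r(x))\leq\P\Big(X+\frac{G_{1/2}}{\pi-\varphi}>x\Big).
$$
Moreover, $\P(X>x)\leq\Psi(r(x))$ if $x\geq m\geq0$, and $\P(X<x)\leq\Psi(-r(x))$ if
$x\leq m\leq0$.
\end{thm}

The binomial case is the theorem of Zubkov and Serov \cite{zs}. The normal, gamma and inverse
Gaussian cases are contained in Theorem \ref{thmain}, and the Poisson and negative binomial cases
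in Proposition \ref{mixed}. The remaining six families are treated in the next three subsections.
For a non-negative variable we have $\P(X\leq0)=\e^{-I(0)}\geq\Psi(-r(0))$, so that in part a it
is enough to consider $x>0$.

\subsection{The hyperbolic family}
\label{sechyp}

Put $y_j=1/(j\pi-\varphi)$ for integer $j$. The product formula for the sine turns (\ref{hyp})
into
$$
K(t)=mt+p\sum_{j=-\infty}^\infty\big(-\log(1-y_jt)-y_jt\big).
$$
Since $\sum y_j^2<\infty$, formula (\ref{gam}) shows that
$X\in\cB\big(1/\varphi,\,1/(\pi-\varphi)\big)$. The first claim in b is therefore Theorem
\ref{thmain} a. If $m\geq0$ then $\varphi\geq\pi/2$, and $y_{j+1}\geq|y_{-j}|$ for all $j\geq0$.
Hence the condition in Theorem \ref{thmain} c is satisfied. The case $m\leq0$ follows by
considering $-X$.

\subsection{The strict arcsine family}

A member $N$ of this family has the generating function
$$
\E\,w^N=\exp\big(p\,(\arcsin(w\sin\varphi)-\varphi)\big),\qquad0<\varphi<\pi/2,
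$$
and the mean $p\tan\varphi$. Its L\'evy measure is carried by the odd integers, and Proposition
\ref{mixed} does not apply. We relate $N$ to a hyperbolic law instead.

Fix an integer $k\geq1$, and let $X$ be the shifted hyperbolic variable with
$$
K_X(t)=pt-k\log\frac{\sin(\varphi+t)}{\sin\varphi}.
$$
By Section \ref{sechyp} we may apply Theorem \ref{thmain} to $X$ with $a=1/\varphi$. Both $I_N(k)$
and $I_X(0)$ are the supremum of $k\log(\sin\psi/\sin\varphi)-p(\psi-\varphi)$, taken over
$\psi\in(0,\pi/2]$ and over $\psi\in(0,\pi)$, respectively. The maximum is at
$\psi=\arctan(k/p)$. Also, $-\E X=k\cot\varphi-p$ has the sign of $k-\E N$. Consequently,
\begin{equation}
\label{same}
r_X(0)=r_N(k).
\end{equation}

\begin{proposition}
\label{arc}
Let $h:=\e^{-p\pi}$. Then $\P(N>k)=\E f(X)$, where, with $A=\e^{-\varphi x}$ and $B=\e^{-\pi x}$,
\begin{equation}
\label{f}
f(x)=(1-A)\,\frac{1-AB+(-1)^kh\,(A-B)}{1-B^2},\qquad x\neq0.
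\end{equation}
\end{proposition}

\begin{proof}
For $1<R<1/\sin\varphi$, Cauchy's formula gives
$$
\P(N>k)=\frac1{2\pi i}\oint_{|w|=R}\E\,w^{N-k}\,\frac{dw}{w(w-1)}.
$$
The map $\psi\mapsto w=\sin\psi/\sin\varphi$ sends the strip $|\re\psi|<\pi/2$ conformally onto
the plane slit along the real half-lines $|w|\geq1/\sin\varphi$. In the variable $\psi$ we
integrate the differential
$$
\e^{p(\psi-\varphi)}\,w^{-k}\,d\log(1-1/w).
$$
In the closed strip its only poles are 0 and $\varphi$, and it decays exponentially as
$|\im\psi|\to\infty$. The contour can thus be moved to the two boundary lines. The translation by
$\pi$ which carries the left line to the right one changes $w$ into $-w$ and produces the factor
$h$. On the right line we have $\psi=\pi/2+i\eta$ and $w=\cosh\eta/\sin\varphi$, and
$\e^{p(\psi-\varphi)}w^{-k}=\E\,\e^{(\psi-\varphi)X}$. Hence
$$
\P(N>k)=\frac1{2\pi i}\int_{-\infty}^\infty\E\,\e^{(\pi/2-\varphi+i\eta)X}\,L'(\eta)\,d\eta,
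$$
where
$$
L(\eta):=\log\Big(1-\frac{\sin\varphi}{\cosh\eta}\Big)
-(-1)^kh\,\log\Big(1+\frac{\sin\varphi}{\cosh\eta}\Big).
$$
By Fubini's theorem and an integration by parts, $\P(N>k)=\E f(X)$ with
$$
f(x)=-\frac x{2\pi}\,\e^{(\pi/2-\varphi)x}\int_{-\infty}^\infty\e^{i\eta x}L(\eta)\,d\eta.
$$
For $0<\alpha<\pi$ we have the classical Fourier transform
$$
\int_{-\infty}^\infty\frac{\e^{i\eta x}\,\sin\alpha}{\cosh\eta+\cos\alpha}\,d\eta
=2\pi\,\frac{\sinh\alpha x}{\sinh\pi x}.
$$
Integrating it with respect to $\alpha$, starting from $\pi/2$, yields
$$
\int_{-\infty}^\infty\e^{i\eta x}\log\Big(1+\frac{\cos\alpha}{\cosh\eta}\Big)\,d\eta
=2\pi\,\frac{\cosh(\pi x/2)-\cosh\alpha x}{x\sinh\pi x}.
$$
With $\alpha=\pi/2\pm\varphi$ we obtain
$$
f(x)=\frac{2\,\e^{(\pi/2-\varphi)x}\sinh(\varphi x/2)}{\sinh\pi x}
\Big(\sinh\frac{(\pi+\varphi)x}2+(-1)^kh\,\sinh\frac{(\pi-\varphi)x}2\Big),
$$
and this is (\ref{f}).
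\end{proof}

The last display shows that $f(x)<0$ for $x<0$. For $x>0$ we have $0<B<A<1$, and so
$1-AB\leq1-B^2$ and $0<A-B\leq A(1-B^2)$. Therefore
\begin{equation}
\label{fb}
f(x)\leq(1-\e^{-\varphi x})(1+h\,\e^{-\varphi x}),\qquad x>0.
\end{equation}
Recalling (\ref{same}) and $a=1/\varphi$, we now prove that $\P(N>k)\leq\Psi(r_N(k))$. There are
three cases.
\begin{description}
\item{(a)} Let $k\geq\E N$, so that $\E X\leq0$. For $x>0$ the bound (\ref{fb}) gives
$f(x)\leq1-\e^{-2\varphi x}=\P(aG_1/2<x)$. Thus $\P(N>k)\leq\P(X-aG_1/2>0)$, and Theorem
\ref{thmain} b applies.
\item{(b)} Let $k<\E N$ and $h\leq1/2$. For $x>0$, (\ref{fb}) and (\ref{chiani}) give
$$
f(x)\leq1-\tfrac12\,\e^{-\varphi x}-\tfrac12\,\e^{-2\varphi x}\leq\P(aG_{1/2}<x).
$$
Thus $\P(N>k)\leq\P(X-aG_{1/2}>0)$, and Theorem \ref{thmain} a applies.
\item{(c)} Let $k<\E N$ and $h>1/2$. Then $\P(N=0)=\e^{-p\varphi}>h$, and hence
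$\P(N>k)<1/2\leq\Psi(r_N(k))$.
\end{description}

\subsection{The Abel, Tak\'acs, Ressel and large arcsine families}

These four families are reached by a first passage construction, which is the probabilistic form
of the reciprocity used by Letac and Mora \cite{lm}. Let $\{Y_u:u\geq0\}$ be a Poisson, negative
binomial, gamma or strict arcsine subordinator, with $\E\,\e^{tY_u}=\e^{u\kappa(t)}$. We normalize
it so that the variance function $V_1(\mu)$ of $Y_1$ is $\mu$, $\mu(1+\mu)$, $\mu^2$ or
$\mu(1+\mu^2)$, respectively. In each case $\kappa'$ takes all positive values.

Given $p,\beta,m>0$, choose $Y$ within its family so that $\kappa'(0)=m/(p+\beta m)$, and define
$$
T:=\inf\{u:u-\beta Y_u\geq p\},\qquad X:=Y_T.
$$
The process $u-\beta Y_u$ has a positive mean and no upward jumps. Hence $T$ is finite and
$T=p+\beta X$. Under the exponential change of measure with parameter $t$, the time $T$ remains
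finite as long as $\beta\kappa'(t)<1$. For such $t$ we therefore have Wald's identity
$\E\,\e^{tY_T-T\kappa(t)}=1$, that is,
\begin{equation}
\label{wald}
K_X\big(t-\beta\kappa(t)\big)=p\,\kappa(t).
\end{equation}
Differentiating (\ref{wald}) twice shows that $X$ has the mean $m$, and that it generates the
family with the variance function
$$
V(x)=p\,(1+\beta x/p)^3\,V_1\Big(\frac x{p+\beta x}\Big).
$$
The four choices of $V_1$ give the Abel, Tak\'acs, Ressel and large arcsine entries of the table.
So every member of these families is obtained in this way.

Let $x>0$ be in the support of $X$ and put $u=p+\beta x$. The point $t$ with $\kappa'(t)=x/u$
satisfies $\beta\kappa'(t)<1$, and (\ref{wald}) gives $K_X'(t-\beta\kappa(t))=x$. Consequently,
$$
I_X(x)=x\big(t-\beta\kappa(t)\big)-p\,\kappa(t)=xt-u\,\kappa(t)=I_{Y_u}(x).
$$
Moreover, $x-\E Y_u=p(x-m)/(p+\beta m)$ has the sign of $x-\E X$, and so $r_X(x)=r_{Y_u}(x)$.
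Finally, $Y_u\leq x$ implies $T\leq u$, which means that $X\leq x$. Since part a has already been
proved for the law of $Y_u$, we conclude that
$$
\P(X>x)\leq\P(Y_u>x)\leq\Psi(r_{Y_u}(x))=\Psi(r_X(x)).
$$
This completes the proof of Theorem \ref{cubic}.

\begin{remark}
{\bf 1.} Each of the twelve types is closed under convolution powers. By the central limit
theorem, the inequalities of Theorem \ref{cubic} become equalities in the limit of high powers,
when $x$ stays within a bounded number of standard deviations from the mean. In particular, $r$
cannot be replaced in part a by $r+\delta$ with $\delta>0$.
\hfill\break
{\bf 2.} The hyperbolic family has to be excluded from part a. Its density is proportional to
$\e^{(\varphi-\pi/2)x}|\Gamma((p+ix)/2)|^2$, see \cite{morris}. By Stirling's formula,
$\P(X\leq x)$ is of order $|x|^{p-1}\e^{-\varphi|x|}$ as $x\to-\infty$. On the other hand, by
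(\ref{hyp}), $\e^{-I(x)}$ is of order $|x|^p\e^{-\varphi|x|}$, and so $1-\Psi(r(x))$ is of order
$|x|^{p-1/2}\e^{-\varphi|x|}$. Hence (\ref{dom}) fails for all sufficiently negative $x$.
\end{remark}

\end{document}
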